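\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Pk}{Pk}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title[The algebra generated by type B peaks]{Enriched $P$-partitions and the algebra generated by type B peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the product theorem for enriched $P$-partitions to arbitrary signed alphabets and determine the algebra generated by the type B peak classes of the hyperoctahedral group $\mathfrak B_n$. Contrary to a statement of Petersen, these classes span an algebra only when $n\le 2$. The algebra they generate has dimension $\lceil 2^{n+1}/3\rceil$, and it is spanned by the generating functions of ``balanced'' alphabets. We also decide when peak classes span an algebra, for every irreducible finite Coxeter group of rank at least three and every orientation of its diagram. Apart from the descent algebra itself, only the interior and left peak algebras of type A occur.
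\end{abstract}

\maketitle

\section{Introduction}

In any finite Coxeter group $W$, the sums of elements with a common descent set span a subalgebra $\Sol(W)$ of the group algebra \cite{Solomon}. For the symmetric group the same is true of peak sets. This paper is about what happens to peaks in the other groups. We work over $\QQ$ and compose permutations as functions.

For a signed permutation $\pi\in\mathfrak B_n$, put $\pi(0)=0$ and define
\begin{align*}
\Des_B(\pi)&:=\{\,i\in[0,n-1] \mid \pi(i)>\pi(i+1)\,\},\\
\Pk_B(\pi)&:=\{\,i\in\Des_B(\pi)\mid i-1\notin\Des_B(\pi)\,\}.
\end{align*}
Thus $\pi=(-3,1,5,4,-2)$ has descent set $\{0,3,4\}$ and \emph{type B peak set} $\{0,3\}$. For an unsigned permutation $\Pk_B$ is the \emph{left} peak set, and discarding a peak at $1$ gives the \emph{interior} peak set. Let $\mathfrak P_{B,n}$ be the span of the sums of signed permutations with a common type B peak set. Its dimension is the Fibonacci number $f_{n+1}$, where $f_0=f_1=1$.

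Nyman \cite{Nyman}, using Stembridge's enriched $P$-partitions \cite{Stembridge}, proved that interior peak classes span a subalgebra $\mathfrak P_n$ of $\QQ[\mathfrak S_n]$. Aguiar, Bergeron and Nyman \cite{ABN} obtained the left peak algebra $\mathfrak P_n^{(\ell)}$. For later developments in type A see \cite{ABR,ANT,BHT,JVP,KT}. Petersen \cite[Theorems 2.4 and 2.8]{Petersen} adapted a method of Gessel \cite{Gessel} to prove product theorems for enriched $P$-partitions of types A and B. From them he recovered both algebras and concluded that $\mathfrak P_{B,n}$ is an algebra too; see \cite[Theorem 4.3]{Petersen} and the introduction of \cite{Petersen2}.

The product theorems are correct, but this last conclusion is not. In $\mathfrak B_3$, let $a$ be the sum of the six elements $\sigma$ whose peak set is $\emptyset$ or $\{2\}$, and let $b$ be the sum of the elements with a peak at $2$. Both lie in $\mathfrak P_{B,3}$. The table lists $\sigma^{-1}\pi$ for two choices of $\pi$, with bars for minus signs, and underlines the entries that occur in $b$.
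\[
\begin{array}{c|cccccc}
\sigma & 123 & 12\bar3 & 132 & 13\bar2 & 231 & 23\bar1\\ \hline
\pi=213 & 213 & 21\bar3 & 312 & \bar312 & \underline{132} & 1\bar32\\
\pi=321 & 321 & \underline{\bar321} & \underline{231} & 2\bar31 & 213 & 21\bar3
\end{array}
\]
So $213$ and $321$ have coefficients $1$ and $2$ in $ab$, although both have peak set $\{1\}$. We know of no earlier correction. The example raises two questions: what algebra does $\mathfrak P_{B,n}$ generate, and can some other notion of peak do better?

We answer both. Section \ref{sec:epp} extends the product theorem to all signed alphabets and singles out the \emph{balanced} ones, which are closed under products. Our main result, Theorem \ref{thm:main}, says that their generating functions span exactly the algebra generated by $\mathfrak P_{B,n}$. This algebra has an explicit basis and dimension $\lceil 2^{n+1}/3\rceil$, about two thirds that of the descent algebra. Section \ref{sec:spec} finds its simple modules. Section \ref{sec:neg} treats all irreducible finite Coxeter groups of rank at least three. Outside type A, \emph{any} statistic that determines the peaks and whose classes span an algebra must determine the whole descent set (Theorem \ref{thm:rigid}).

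Our tools are noncommutative symmetric functions \cite{GKLLRT}, their type B version \cite{Chow}, and the free Lie algebra approach to descent algebras of \cite{BB,GR}. The reduction to short brackets in Lemma \ref{lem:three} is in the spirit of the quiver computations in \cite{Saliola}.

\begin{remark}
The example does not affect the type A peak algebras of \cite{Petersen}, nor the Hopf algebra of type B peak functions \cite{HP}, whose coproduct is a different one.
\end{remark}

\section{Enriched $P$-partitions}\label{sec:epp}

An \emph{alphabet} is a finite totally ordered set $Z$ in which each element $z$ has a sign $\varepsilon(z)=\pm$ and a weight $\wt(z)\in\QQ$. We write $Z$ as a word, with $x^{\pm}$ for an element of weight $x$ and sign $\pm$. Let $\pm Z=(-Z)\cup\{0\}\cup Z$, with $0$ below $Z$ and with negation reversing the order. The element $-z$ has the same sign and weight as $z$, while $0$ has sign $+$ and weight $1$. Call $f:[-n,n]\to\pm Z$ \emph{odd} if $f(-i)=-f(i)$ for all $i$, and put $\wt(f)=\prod_{i=1}^n\wt(f(i))$.

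\begin{defn}
Let $P$ be a partial order on $[-n,n]$ that is reversed by negation. An \emph{enriched $P$-partition} with values in $\pm Z$ is an odd map $f$ such that, whenever $i<_Pj$, either $f(i)<f(j)$, or $f(i)=f(j)$ and this value has the sign of the integer $j-i$. We write $\mathcal E_B(P;Z)$ for the set of these maps.
\end{defn}

A signed permutation $\pi$ is regarded as the chain $\pi(-n)<_\pi\cdots<_\pi\pi(n)$. Every odd map $f$ is an enriched $\pi$-partition for exactly one $\pi$, which we call $\st(f)$. To find it, sort $[-n,n]$ by the value of $f$, listing each fiber increasingly if its value has sign $+$ and decreasingly otherwise.

\begin{defn}
An alphabet is \emph{paired} if it has the form $x_1^-x_1^+\cdots x_k^-x_k^+$. It is \emph{balanced} if it can be reduced to the empty word by repeatedly deleting two adjacent elements of equal weight and opposite signs.
\end{defn}

Paired alphabets give the type B enriched $P$-partitions of \cite{Petersen}, with the variable $z_0$ there set equal to $1$.

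Give $\pm Z\times\pm Z'$ the \emph{up-down order} of \cite{Petersen}: compare first coordinates, and read the column over $z$ upward if $\varepsilon(z)=+$ and downward if $\varepsilon(z)=-$. The pair $(z,z')$ has sign $\varepsilon(z)\varepsilon(z')$ and weight $\wt(z)\wt(z')$. Negation reverses this order, so the pairs above $(0,0)$ form an alphabet $Z\star Z'$ with $\pm(Z\star Z')=\pm Z\times\pm Z'$. As a word, $Z\star Z'$ consists of $Z'$ followed by one full column for each element of $Z$.

\begin{thm}\label{thm:bij}
For all alphabets $Z,Z'$ and all $\pi\in\mathfrak B_n$ there is a weight-preserving bijection
\[
\mathcal E_B(\pi;Z\star Z')\longleftrightarrow\coprod_{\sigma\tau=\pi}\mathcal E_B(\tau;Z)\times\mathcal E_B(\sigma;Z').
\]
If $Z$ and $Z'$ are balanced, so is $Z\star Z'$.
\end{thm}

\begin{proof}
An odd map into $\pm Z\times\pm Z'$ is a pair $F=(f,f')$ of odd maps. Put $\sigma=\st(f')$ and $\tau=\st(f\sigma)$. The assignment $F\mapsto(f\sigma,f')$ is bijective and preserves weight, so we need only show that $\st(F)=\sigma\tau$. Along the list $\sigma\tau(-n),\dots,\sigma\tau(n)$ the map $f$ weakly increases. The fiber of $f$ over $z$ appears in the same order as in $\sigma$ if $\varepsilon(z)=+$, and in the opposite order otherwise. Hence $F$ weakly increases along the list, and its fiber over $(z,z')$ is listed in the direction $\varepsilon(z)\varepsilon(z')$, as required.

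The columns over $x^+$ and $x^-$ differ by reversing the word and changing every sign. When they are adjacent, they cancel from the middle outward. So a reduction of $Z$ reduces $Z\star Z'$ to $Z'$, which proves the last claim.
\end{proof}

This is the usual argument for repeated shuffles (compare \cite{FP}), and alphabets with general signs appear in \cite{Grinberg}. What matters here is which families of alphabets are closed under the product. In type A, the up-down product of two of Stembridge's alphabets is again paired. In type B, with $u=xy$,
\[
(x^-x^+)\star(y^-y^+)=y^-y^+\;\,u^-u^+x^-u^+u^-\;\,u^+u^-x^+u^-u^+,
\]
which is balanced but in general not paired. So the left side of the bijection need not be counted by a function of $\Pk_B(\pi)$. This is the gap in the derivation of \cite[Theorem 4.3]{Petersen}.

\section{Generating functions}\label{sec:gf}

Define $\Gamma(Z):=\sum_f\wt(f)\,\st(f)\in\QQ[\mathfrak B_n]$, summing over all odd maps into $\pm Z$. In this section and the next two we write $\circ$ for the product of the group algebra. Theorem \ref{thm:bij} then reads
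\begin{equation}\label{eq:prod}
\Gamma(Z')\circ\Gamma(Z)=\Gamma(Z\star Z').
\end{equation}

Let $\Sym=\QQ\langle h_1,h_2,\dots\rangle$, with $\deg h_i=i$, be the Hopf algebra of noncommutative symmetric functions. The series $h=1+h_1+h_2+\cdots$ is grouplike. For a series $g$, write $g_i$ for its component of degree $i$ and put $g(x)=\sum x^ig_i$. Let $\bar h=h(-1)^{-1}$, and let $g\mapsto g^*$ be the anti-automorphism fixing every $h_i$. It also fixes every $\bar h_i$.

We identify the vector space $\Sym/\Sym_{>n}$ with $\Sol(B_n)$ as follows. A product $h_{\alpha_1}\cdots h_{\alpha_r}$ of degree $m\le n$ is the sum of those $\pi$ with $0<\pi(1)<\cdots<\pi(n-m)$ that increase on each of the following consecutive blocks, of sizes $\alpha_1,\dots,\alpha_r$. By inclusion-exclusion, a factor $\bar h_i$ stands for a decreasing block. Hence $\Gamma(Z)$ is the image of the grouplike series $g_Z$ obtained from the word $Z$ by substituting
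\[
x^+\mapsto h(x),\qquad x^-\mapsto\bar h(x)=h(-x)^{-1}.
\]
The $\Gamma(Z)$ span $\Sol(B_n)$, because the coefficients of $h(x_1)\cdots h(x_n)$ in degrees at most $n$ are linearly independent monomial quasisymmetric polynomials. For a graded subspace $V\subset\Sym$, we write $V_{\le n}$ for its image in $\Sol(B_n)$.

The components $\varphi_1,\varphi_2,\dots$ of $\varphi=\log h$ are primitive, are fixed by $*$, and freely generate $\Sym$. We call them \emph{letters}, odd or even according to their degree. The \emph{length} of a monomial is its number of letters. The primitive elements form the free Lie algebra $L$ on the letters. For $y\in L$, let $\delta_y$ be the degree-preserving derivation of $\Sym$ determined by
\[
\delta_y(h)=y^*h+hy.
\]

\begin{lem}\label{lem:action}
For $y\in L$ and $f\in\Sym$ we have $y\circ f=yf+\delta_y(f)$ in $\Sol(B_n)$. If $y$ is a Lie monomial, then
\begin{equation}\label{eq:delta}
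\delta_y(\varphi)=
\begin{cases}
(\ad\varphi)\coth(\tfrac12\ad\varphi)\,y & \text{if $y$ has odd length,}\\
[\varphi,y] & \text{if $y$ has even length.}
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Put $g=g_{Z'}$ and $R=g^*hg$. In $g_{Z\star Z'}$, the column over $x^+$ contributes $R(x)$ and the column over $x^-$ contributes $R(-x)^{-1}$. So $g_{Z\star Z'}=g\,\psi(g_Z)$, where $\psi$ is the algebra endomorphism with $\psi(h_i)=R_i$. By \eqref{eq:prod} and linearity,
\begin{equation}\label{eq:psi}
g\circ f=g\,\psi(f)\qquad\text{for all }f.
\end{equation}
Since $g$ is grouplike, this gives the following splitting formula for $F=g$, in Sweedler's notation:
\[
F\circ(h_{\alpha_1}\cdots h_{\alpha_r})=\sum F_{(0)}\,\big(F_{(1)}^*hF_{(2)}\big)_{\alpha_1}\cdots\big(F_{(2r-1)}^*hF_{(2r)}\big)_{\alpha_r}.
\]
Both sides are linear in $F$ and vanish for $F\in\Sym_{>n}$, so the formula holds for every $F$. For primitive $F$ it is the first claim.

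For the second, compare two expressions for $h^{-1}\delta_y(h)$:
\[
\frac{1-e^{-\ad\varphi}}{\ad\varphi}\,\delta_y(\varphi)=y+e^{-\ad\varphi}y^*.
\]
A Lie monomial of length $k$ has $y^*=(-1)^{k-1}y$, and \eqref{eq:delta} follows.
\end{proof}

Thus $\delta_y$ maps $L$ into the Lie ideal generated by $y$. If $y$ is homogeneous, $\delta_y$ kills all letters of degree less than $\deg y$.

Let $I^{(j)}$ be the span of the Lie monomials with exactly $j$ odd letters, and let $I=\bigoplus_{j\ge1}I^{(j)}$. Note that $j$ has the parity of the degree. By Lazard elimination \cite[Chapter 0]{Reutenauer}, the ideal $I$ is the free Lie algebra on the elements
\begin{equation}\label{eq:lazard}
[\varphi_{b_1},[\varphi_{b_2},\dots[\varphi_{b_k},\varphi_a]\dots]],\qquad k\ge0,\quad b_1,\dots,b_k\text{ even},\quad a\text{ odd}.
\end{equation}
These elements therefore freely generate the associative subalgebra $U\subset\Sym$ generated by $I$.

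\begin{lem}\label{lem:U}
The space $I_{\le n}$ is closed under the commutator
\[
\{y,x\}:=y\circ x-x\circ y=[y,x]+\delta_y(x)-\delta_x(y).
\]
The unital subalgebra of $\Sol(B_n)$ that it generates is $U_{\le n}$, which has dimension $\lceil2^{n+1}/3\rceil$.
\end{lem}

\begin{proof}
For $y\in I$ the derivation $\delta_y$ preserves $I$, which gives the first claim. It also preserves the span $U^{[k]}$ of the products of at most $k$ elements of $I$. So $y\circ f\equiv yf$ modulo $U^{[k]}$ for $f\in U^{[k]}$. By induction, the $\circ$-products of at most $k$ elements of $I$ span the image of $U^{[k]}$. This proves the second claim.

Reading off the indices in a nonempty product of elements \eqref{eq:lazard} gives a bijection with the compositions whose last part $a$ is odd. Of these, $2^{n-a}$ have a given last part and sum at most $n$. So the dimension is $1+2^{n-1}+2^{n-3}+\cdots=\lceil2^{n+1}/3\rceil$.
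\end{proof}

It remains to locate the peaks, for which we follow the type A description in \cite{BHT}. Put $q=\frac12\log(\bar hh)$. The series $\bar hh$ is grouplike and $(\bar hh)(-1)=(\bar hh)^{-1}$. So $q=q_1+q_3+\cdots$ has only odd components, and they lie in $I$. Each $q_N$ is $\varphi_N$ plus longer terms, so the $q_N$ freely generate a subalgebra $\mathbf P\subset U$.

\begin{lem}\label{lem:P}
We have $\mathfrak P_{B,n}=\mathbf P_{\le n}$.
\end{lem}

\begin{proof}
The products $(\bar hh)_{\alpha_1}\cdots(\bar hh)_{\alpha_r}$ span $\mathbf P$. In such a product, of degree $m\le n$, the coefficient of $\pi$ is $2^r$ or $0$. It is $2^r$ exactly when $\pi$ has no peak before position $n-m$ and no peak in the interior of a block. Hence $\mathbf P_{\le n}\subset\mathfrak P_{B,n}$. The dimension of $\mathbf P_{\le n}$ is the number of sequences of odd positive integers with sum at most $n$, which is $f_{n+1}$.
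\end{proof}

\section{Multiplicative closure}\label{sec:main}

\begin{thm}\label{thm:main}
For every $n\ge1$, the following subspaces of $\QQ[\mathfrak B_n]$ coincide:
\begin{enumerate}
\item the algebra $\mathfrak A_n$ generated by $\mathfrak P_{B,n}$;
\item the span of the $\Gamma(Z)$ with $Z$ balanced;
\item the space $U_{\le n}$, with basis the products of elements \eqref{eq:lazard} of total degree at most $n$.
\end{enumerate}
In particular $\dim\mathfrak A_n=\lceil2^{n+1}/3\rceil$, and $\mathfrak P_{B,n}$ is an algebra if and only if $n\le2$.
\end{thm}

The difficult inclusion is $U_{\le n}\subset\mathfrak A_n$. Let $\mathfrak p\subset\mathbf P$ be the Lie algebra generated by the $q_N$ under the ordinary bracket. We will show that $\mathfrak p_{\le n}$ generates $I_{\le n}$ under $\{\,,\}$. The next lemma turns this into a linear problem.

\begin{lem}\label{lem:cocycle}
Suppose that $\mathfrak p_{\le n}$ does not generate $I_{\le n}$ under $\{\,,\}$. Then there are linear forms $c\ne0$ and $w$ on $I$, both zero in degrees above $n$, such that $c(\mathfrak p)=0$, $w$ vanishes on monomials of length at least $2$, and
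\begin{equation}\label{eq:cocycle}
c\big([y,x]+\delta_y(x)-\delta_x(y)\big)=w(y)c(x)-w(x)c(y)\qquad(x,y\in I).
\end{equation}
\end{lem}

\begin{proof}
The quotient of $\Sol(B_n)$ by its radical is a product of copies of $\QQ$ \cite{Solomon}. So $\Sol(B_n)$ has a chain of two-sided ideals with one-dimensional quotients, on each of which the left and right actions are given by characters. Intersecting with $I_{\le n}$ gives a chain of Lie ideals.

Let $\mathfrak m$ be a maximal proper Lie subalgebra of $I_{\le n}$ containing $\mathfrak p_{\le n}$. Take the smallest ideal of the chain not contained in $\mathfrak m$, and write it as $J\oplus\QQ z$, where $J\subset\mathfrak m$ is its predecessor. Then $\{y,z\}\equiv w(y)z$ modulo $J$, where $w$ is a difference of two characters. By maximality $I_{\le n}=\mathfrak m\oplus\QQ z$. Let $c$ be a form with kernel $\mathfrak m$. Equation \eqref{eq:cocycle} holds for $x,y\in\mathfrak m$, and for $x=z$, $y\in\mathfrak m$. By antisymmetry it holds in general.

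If $y$ is a monomial of length at least $2$, then $f\mapsto y\circ f$ strictly increases length, by Lemma \ref{lem:action}. So $y$ is nilpotent and $w(y)=0$.
\end{proof}

Fix such $c$ and $w$. As they vanish in high degrees, we may apply \eqref{eq:cocycle} to infinite series. The next two lemmas show that $c=0$.

\begin{lem}\label{lem:three}
The form $c$ vanishes on $I^{(\ge3)}$.
\end{lem}

\begin{proof}
Suppose not, and let $m$ be the largest degree in which $c$ is nonzero on $I^{(\ge3)}$. Fix a multiset of $\ell\ge4$ letters of total degree $m$, at least three of them odd. The Lie monomials on this multiset are spanned by the left-normed ones
\[
u=[z_1,z_2,\dots,z_\ell]:=[\dots[[z_1,z_2],z_3],\dots,z_\ell]
\]
in which $z_1$ is a letter of largest degree.

Let $v=[z_1,\dots,z_k]$ be the shortest initial segment of $u$ that has odd length $k\ge3$ and contains an odd letter. Then $k<\ell$, since the longest proper initial segment of odd length omits at most two letters. By minimality, $v$ has at most three odd letters. Put $d=\deg v$ and
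\[
x=[\varphi_d,z_{k+1},\dots,z_\ell].
\]
If $v$ has one or three odd letters, then $d$ is odd. If it has two, then some $z_i$ with $i>k$ is odd. In both cases $x\in I$. The letter $\varphi_d$ occurs only once in $x$, because $d>\deg z_1$.

By \eqref{eq:delta}, the series
\[
y=\frac{\tanh(\frac12\ad\varphi)}{\ad\varphi}\,v
\]
satisfies $\delta_y(\varphi)=v$. That is, $\delta_y$ sends $\varphi_d$ to $v$ and kills the other letters. Hence $\delta_y(x)=u$. Discard the components of $y$ of degree at least $m$, which do not affect the letters of $x$. Now $\delta_x(y)=0$ and $w(x)=w(y)=0$. Moreover $[y,x]$ lies in $I^{(\ge3)}$ and has only components of degree above $m$, so $c([y,x])=0$. Equation \eqref{eq:cocycle} gives $c(u)=0$.

There remain the monomials $[\varphi_a,\varphi_b,\varphi_d]$ of degree $m$ with $a,b,d$ odd. Each differs from $[q_a,q_b,q_d]\in\mathfrak p$ by longer monomials in $I^{(\ge3)}$ of degree $m$. So $c$ kills these as well, a contradiction.
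\end{proof}

\begin{lem}\label{lem:two}
The form $c$ vanishes on $I^{(1)}\oplus I^{(2)}$.
\end{lem}

\begin{proof}
\emph{Coordinates.} For even $i>0$ put $E_i=\frac12\ad\varphi_i$, and let $E=\sum E_i$. By \eqref{eq:lazard}, $I^{(1)}$ is a free module over the free algebra $T=\QQ\langle E_2,E_4,\dots\rangle$, with basis the odd letters. Let $\varphi'$ and $\varphi''$ be the even and odd parts of $\varphi$. The components $\rho_1,\rho_3,\dots$ of
\[
\rho=\frac{\sinh E}{E}\,\varphi''
\]
form another $T$-basis. Below, the subscripts of $\rho$ are odd, and $\alpha,\beta,\gamma$ are words in the $E_i$. We write $|\alpha|$ for the degree of $\alpha$.

For $X\in I^{(1)}$, let $X_+$ consist of the terms $\alpha\rho_b$ of $X$ with $\alpha$ of even length, and let $X_-=X-X_+$. Let $D_X$ be the $T$-linear map sending $\rho_N$ to the component of $X_+$ of degree $N$. Put $\tilde X=\frac12e^{-E}X$.

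If $y\in I^{(1)}$, then $\delta_y$ maps even letters into $I^{(\ge2)}$, so it acts $T$-linearly on $I^{(1)}$ modulo $I^{(\ge3)}$. Modulo the same ideal, \eqref{eq:delta} gives
\[
\delta_y(\varphi'')\equiv 2E\coth(E)\,y_++2Ey_-=\frac{2E}{\sinh E}\,(e^Ey)_+.
\]
Therefore $\delta_{\tilde X}$ acts on $I^{(1)}$ as $D_X$, modulo $I^{(\ge3)}$.

Next put $G=\frac{1-e^{-2E}}{2E}\varphi''=e^{-E}\rho$. Modulo terms with at least two odd letters, $h\equiv e^{\varphi'}(1+G)$ and $\bar h\equiv(1+G)e^{-\varphi'}$. Hence $q\equiv e^{-E}\rho$ modulo $I^{(\ge3)}$. So $\tilde Q_N\equiv\frac12q_N$, where
\[
Q_N=\sum_{i\ge0\text{ even}}p_i\,\rho_{N-i},\qquad p_i=e^E\,(e^{-E})_i.
\]
Up to words of length three or more,
\[
p_0=1+E+\tfrac12E^2,\qquad p_i=-E_i-EE_i+\tfrac12(E^2)_i\quad(i>0).
\]

\emph{The equations.} Define $C(X)=c(\tilde X)$, $B(X,X')=c([\tilde X,\tilde X'])$ and $w_N=\frac12w(\varphi_N)$. We must show that $B$ and $C$ vanish. From $c(\mathfrak p)=0$ we have
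\[
C(Q_N)=0,\qquad B(Q_M,Q_N)=0.
\]
Apply \eqref{eq:cocycle} with $y=\tilde X$, taking first $x=[\tilde X',\tilde X'']$ and then $x=\tilde X'$. In the first case $[y,x]$ and $\delta_x(y)$ lie in $I^{(\ge3)}$. By Lemma \ref{lem:three},
\begin{gather}
B(D_XX',X'')+B(X',D_XX'')=w(\tilde X)B(X',X''),\label{eq:inv}\\
B(X,X')=C(D_{X'}X-D_XX')+w(\tilde X)C(X')-w(\tilde X')C(X).\label{eq:BC}
\end{gather}
Equation \eqref{eq:BC} shows that $B(\alpha\rho_a,\beta\rho_b)=0$ if $\alpha$ and $\beta$ both have odd length. It also gives, for nonempty $\alpha$,
\begin{align}
B(\rho_N,\alpha\rho_b)&=\big(w_N-\one_{N=b}+\one_{N=b+|\alpha|}\one_{\alpha\text{ has even length}}\big)\,C(\alpha\rho_b),\label{eq:B1}\\
B(\rho_N,\rho_b)&=w_NC(\rho_b)-w_bC(\rho_N).\label{eq:B2}
\end{align}

\emph{The form $B$ vanishes.} Suppose that $B(\alpha\rho_a,\beta\rho_d)\ne0$ for some $\alpha,\beta$, with $a\le d$. Taking $X=\rho_N$ in \eqref{eq:inv} gives $w_N=\one_{N=a}+\one_{N=d}$ for all $N$. So the pair $a\le d$ is unique. Put $r=d-a$ and $\pr\alpha\beta=B(\alpha\rho_a,\beta\rho_d)$.

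Let $\gamma$ have length two. Apply \eqref{eq:inv} with $(X,X',X'')$ equal to $(\gamma\rho_d,\alpha\rho_a,\beta\rho_{d+|\gamma|})$, and then to $(\gamma\rho_a,\alpha\rho_{a+|\gamma|},\beta\rho_d)$. We get
\[
\pr{\alpha}{\beta\gamma}=0,\qquad \pr{\alpha\gamma}{\beta}=\one_{|\gamma|=r}\,\pr{\beta\gamma}{\alpha}.
\]
Write $\gamma_i=E_{r-i}E_i$ for $0<i<r$. The only pairings of words that can be nonzero are therefore
\[
\pr11,\quad\pr{E_i}1,\quad\pr1{E_k},\quad\pr{\gamma_i}1,\quad\pr{\gamma_i}{E_k}=\pr{E_k\gamma_i}1 .
\]
If $a=d$, the pairing is antisymmetric and there are no $\gamma_i$. Then $0=B(Q_a,Q_{a+k})=-\pr1{E_k}$ for all $k>0$, so $B=0$, a contradiction.

So $a<d$. For $0\le i<r$ the element $Q_{a+i}$ does not involve $\rho_d$, whence
\begin{equation}\label{eq:pp}
\pr{p_i}{p_k}=B(Q_{a+i},Q_{d+k})=0\qquad(0\le i<r,\ k\ge0).
\end{equation}
For $i,k>0$ this says $\pr{\gamma_i}{E_k}=0$. For $i=0$ and $k>0$ it then says $\pr1{E_k}=0$. For $i>0$ and $k=0$ it becomes
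\begin{equation}\label{eq:first}
\pr{E_i}1+\pr{\gamma_i}1=0\qquad(0<i<r).
\end{equation}

We can now compute $C$. Use \eqref{eq:B1} with $N=d$ when $b=a$, and with $N=a$ when $b\neq a$. Use \eqref{eq:B2} with $N=a$. The result is
\[
C(E_i\rho_a)=-\pr{E_i}1,\qquad C(\gamma_i\rho_a)=-\tfrac12\pr{\gamma_i}1,\qquad C(\rho_d)=C(\rho_a)+\pr11,
\]
and $C$ vanishes on every other $\alpha\rho_b$, except possibly $\rho_a$. For $0<i<r$, the equation $C(Q_{a+i})=0$ reads $\pr{E_i}1+\frac12\pr{\gamma_i}1=0$. Together with \eqref{eq:first}, it forces both terms to vanish. For $i>r$ it then reads $\pr{E_i}1=0$.

Three unknowns are left. The equations $C(Q_a)=0$, $C(Q_d)=0$ and $\pr{p_0}{p_0}=0$ are
\[
C(\rho_a)-\pr{E_r}1=0,\qquad C(\rho_a)+\pr{E_r}1+\pr11=0,\qquad\pr{E_r}1+\pr11=0.
\]
Their only solution is zero. So again $B=0$, a contradiction.

\emph{The form $C$ vanishes.} We now know that $B=0$. Let $\gamma$ have length two and let $\alpha$ be nonempty. Equation \eqref{eq:BC} with $X=\gamma\rho_b$ and $X'=\alpha\rho_{b+|\gamma|}$ gives $C(\alpha\gamma\rho_b)=0$. So only words of length at most two matter.

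Suppose $C(E_i\rho_b)\ne0$. By \eqref{eq:B1}, $w_N=\one_{N=b}$ for all $N$. Then \eqref{eq:B1} and \eqref{eq:B2} show that $C$ is supported on $\rho_b$ and the $E_k\rho_b$. Hence $C(Q_{b+i})=-C(E_i\rho_b)\ne0$, which is impossible.

Suppose $C(E_jE_i\rho_b)\ne0$, and put $M=b+i+j$. By \eqref{eq:B1}, $w_N=\one_{N=b}-\one_{N=M}$ for all $N$. In the same way, $C$ is supported on $\rho_b$, $\rho_M$ and the elements $E_kE_l\rho_b$ of degree $M$. Hence $C(Q_{b+i})=-C(E_jE_i\rho_b)\neq0$, which is again impossible.

Thus $C$ is supported on the $\rho_N$, and $C(\rho_N)=C(Q_N)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:cocycle}--\ref{lem:two}, $\mathfrak p_{\le n}$ generates $I_{\le n}$ under $\{\,,\}$. By Lemma \ref{lem:P}, $\mathfrak P_{B,n}$ contains $\mathfrak p_{\le n}$ and the identity, and it lies in $U_{\le n}$. So Lemma \ref{lem:U} gives $\mathfrak A_n=U_{\le n}$.

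The space in (2) is an algebra by Theorem \ref{thm:bij}. It contains $\mathfrak A_n$, because the $\Gamma(Z)$ with $Z$ paired span $\mathbf P_{\le n}$. Conversely, let $Z$ be balanced. Setting the odd letters to zero makes $h(x)$ and $\bar h(x)$ inverse to each other, and so sends $g_Z$ to $1$. The Lie series $\log g_Z$ therefore has its components in $I$, and $\Gamma(Z)\in U_{\le n}$.

Finally, $\mathbf P$ and $U$ agree in degrees at most $2$, while in degree $3$ they have dimensions $2$ and $3$.
\end{proof}

\section{Specializations}\label{sec:spec}

The first few dimensions are as follows.
\[
\begin{array}{c|cccccccc}
n&1&2&3&4&5&6&7&8\\ \hline
\mathfrak P_{B,n}&2&3&5&8&13&21&34&55\\
\mathfrak A_n&2&3&6&11&22&43&86&171\\
\Sol(B_n)&2&4&8&16&32&64&128&256
\end{array}
\]
The characters of $\mathfrak A_n$ are given by power sums in the weights.

\begin{cor}
The simple $\mathfrak A_n$-modules are one-dimensional, and are indexed by the partitions $\mu$ into odd parts with $0\le|\mu|\le n$. For balanced $Z$, the element $\Gamma(Z)$ acts on the module indexed by $\mu$ as the scalar
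\[
\prod_i\Big(1+2\sum_{z\in Z}\wt(z)^{\mu_i}\Big).
\]
\end{cor}

\begin{proof}
Modulo longer terms, $\log g_Z=\sum_{a\text{ odd}}\sum_{z\in Z}\wt(z)^a\varphi_a$. So the map $\psi$ of \eqref{eq:psi}, for $g=g_Z$, fixes the even letters and multiplies an odd letter $\varphi_a$ by $1+2\sum_z\wt(z)^a$, again modulo longer terms. Order the basis in Theorem \ref{thm:main}(3) by length. The left regular representation is then triangular. Its diagonal entry at a basis element whose odd letters have degrees $\mu_1,\mu_2,\dots$ is the stated scalar. Every $\mu$ occurs, and different $\mu$ give different characters because the odd power sums are algebraically independent.
\end{proof}

If all weights equal $1$, a product of paired alphabets is paired. So the difficulty found in section \ref{sec:epp} does not arise for enriched order polynomials, from which the commutative algebras of \cite{Petersen,Petersen2} are built.

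\section{Negative results}\label{sec:neg}

One might hope to repair the type B peak algebra by recording a little more than the peak set, or to find peak algebras in other Coxeter groups. We show that neither is possible. Products in this section are taken in the group algebra.

Let $(W,S)$ be an irreducible finite Coxeter system, and let $\Des(w)$ be the right descent set of $w$. Orient the edges of the Coxeter diagram in any way. An arrow $p\to s$ is a \emph{peak} of $w$ if $p\notin\Des(w)$ and $s\in\Des(w)$. For $J\subset S$, let $x_J$ be the sum of all $w$ with $\Des(w)\cap J=\emptyset$. The sum of the elements with a peak at $p\to s$ is then $x_p-x_{\{p,s\}}$.

\begin{thm}\label{thm:rigid}
Let $W$ have rank at least $3$. Suppose that the block sums of a partition of $W$ span a subalgebra $\mathcal A$ of $\QQ[W]$, and that elements in the same block have the same peaks. Then elements in the same block have the same descent set, unless $W$ has type A and its diagram is a directed path. In that case the conclusion still holds if $x_t\in\mathcal A$ for some $t$ other than the source of the path.
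\end{thm}

\begin{proof}
As a space of functions on $W$, the algebra $\mathcal A$ consists of all functions that are constant on blocks. In particular it contains $x_\emptyset$, and we write $\equiv$ for congruence modulo $\QQ x_\emptyset$. We must show that $x_t\in\mathcal A$ for every $t\in S$.

Let $\alpha_s$ be the simple roots, of unit length, and let $\omega_J$ be a dominant vector with stabilizer $W_J$. Solomon's rule \cite{Solomon} says that $x_Jx_K=\sum_{L\subset K}a_{JKL}x_L$. Here $a_{JKL}$ counts the vectors $v\in W\omega_J$ with $(v,\alpha_s)=0$ for $s\in L$ and $(v,\alpha_s)>0$ for $s\in K\setminus L$.

Fix an arrow $p\to s$ with label $m\ge3$, and put $K=\{p,s\}$ and $e=x_p-x_K\in\mathcal A$. Define linear forms on $\Sol(W)$ by
\[
\theta_L(x_J)=a_{JLL},\qquad\beta(x_J)=a_{JK\{p\}},\qquad\gamma(x_J)=a_{JK\{s\}}.
\]
For $F\in\Sol(W)$ we then have $Fx_t\equiv\theta_t(F)x_t$ and $Fx_K\equiv\theta_K(F)x_K+\beta(F)x_p+\gamma(F)x_s$.

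Sort the vectors orthogonal to $\alpha_p$ by the sign of $(v,\alpha_s)$, and apply the longest element $w_K$ of $W_K$ to those where it is negative. This gives $\theta_p=\theta_K+\beta+\gamma$ for odd $m$, and $\theta_p=\theta_K+2\beta$ for even $m$. Hence
\begin{equation}\label{eq:edge}
Fe\equiv
\begin{cases}
\theta_K(F)\,e+\gamma(F)(x_p-x_s)&\text{if $m$ is odd,}\\
\theta_K(F)\,e+\beta(F)x_p-\gamma(F)x_s&\text{if $m$ is even.}
\end{cases}
\end{equation}

We also need some values at $e$. Clearly $\theta_K(e)=-\theta_K(x_K)<0$. For $t\in S$, the number $\theta_t(x_J)$ is the permutation character of $W/W_J$ at $t$, namely
\[
\theta_t(x_J)=|C_W(t)|\cdot|t^W\cap W_J|\,/\,|W_J|.
\]
So $\theta_p(e)=0$ if $m$ is odd. If $m$ is even, then $p$ and $s$ are not conjugate, and $\theta_p(e)>0>\theta_s(e)$.

\emph{Step 1: $x_p-x_s\in\mathcal A$ for every edge with odd label.} By \eqref{eq:edge} it suffices to find $F\in\mathcal A\cap\Sol(W)$ with $\gamma(F)\ne0$.

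Suppose $W$ is not of type A. Then some element of $W$ interchanges $\alpha_p$ and $\alpha_s$. If $-1\in W$, take $-w_K$. In the remaining types $D_n$ and $E_6$, all edges are conjugate, and one of them lies in a parabolic subgroup of type $D_4$, where the previous case applies. Therefore $\beta=\gamma$, and $2\gamma(e)=\theta_p(e)-\theta_K(e)>0$.

Now let $W=\mathfrak S_n$, with nodes $1,\dots,n-1$. For an arrow $i\to i+1$, the number $\gamma(x_J)$ counts the rearrangements $v$ of the weakly increasing vector $\omega_J$ with $v_i<v_{i+1}=v_{i+2}$. Thus
\[
\gamma(x_t)=\gamma(x_{\{t,t+1\}})=(t-1)(n-3)!.
\]
If there is an arrow $t+1\to t$, take $F=x_{t+1}-x_{\{t,t+1\}}$. Otherwise the diagram is a directed path with source $1$, and we take $F=x_t$ with $t\ge2$ as in the hypothesis. Arrows pointing the other way are handled by symmetry.

\emph{Step 2: all labels are odd.} The functions $x_p-x_s$ distinguish any two descent sets other than $\emptyset$ and $S$. So $\mathcal A$ contains every function of the descent set that agrees on these two. In particular it contains $F=x_S-x_t$, where $x_S$ is the identity element. Choose $t$ to be a leaf of the diagram. It commutes with another simple reflection, so $\theta_t(x_t)=|C_W(t)|/2>1$. Since
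\[
F^2\equiv F+(\theta_t(x_t)-1)\,x_t,
\]
we get $x_t\in\mathcal A$. Step 1 now gives all the other nodes.

\emph{Step 3: types $B_n$ and $F_4$.} Let $p\to s$ be the edge labeled $4$. By Step 1 it suffices to show that $x_p$ and $x_s$ lie in $\mathcal A$. By \eqref{eq:edge} we have $u=\beta(e)x_p-\gamma(e)x_s\in\mathcal A$, where $2\beta(e)=\theta_p(e)-\theta_K(e)>0$. Then
\[
eu-\theta_s(e)u\equiv\beta(e)\big(\theta_p(e)-\theta_s(e)\big)x_p,
\]
so $x_p\in\mathcal A$. When $p\notin\Des(w)$, the peaks of $w$ tell us whether $s\in\Des(w)$, and Step 1 then determines all of $\Des(w)$ from the block of $w$. Hence $x_J\in\mathcal A$ whenever $p\in J$.

By \eqref{eq:edge}, it remains to find such a $J$ with $\gamma(x_J)>0$. That is, we need $v\in W\omega_J$ with $(v,\alpha_s)=0<(v,\alpha_p)$. If $p$ has a second neighbor $t$, take $J=S\setminus\{t\}$ and $v=t\omega_J$. This works because $t\alpha_s=\alpha_s$ and $t\alpha_p=\alpha_p+\alpha_t$. Otherwise $s$ has a second neighbor $t$, and we take $J=S\setminus\{s\}$ and $v=ts\omega_J$. This works because $st\alpha_s=\alpha_t$ and $st\alpha_p=\alpha_p+\sqrt2\,\alpha_s$.
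\end{proof}

The usual variants of the peak set differ only in their boundary conventions. To cover them all, fix $R\subset S$, and put two elements in the same \emph{$R$-peak class} if they have the same peaks and the same descents in $R$.

\begin{cor}
Let $W$ be irreducible of rank at least $3$, with any orientation of its diagram, and let $R\subset S$. The $R$-peak classes span an algebra if and only if either they are the descent classes, or $W$ has type A, the diagram is a directed path, and $R$ contains no node other than its source. In the second case the algebra is $\mathfrak P_n$ or $\mathfrak P_n^{(\ell)}$, up to the symmetry of the diagram.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{thm:rigid}. Sufficiency is the content of \cite{Solomon}, \cite{Nyman} and \cite{ABN}.
\end{proof}

The type B peak set corresponds to the path $0\to1\to\cdots\to n-1$ with $R=\{0\}$. So for $n\ge3$, the descent partition is the coarsest refinement of the type B peak partition whose classes span an algebra. In particular $\mathfrak A_n$ has no basis consisting of the block sums of a partition of $\mathfrak B_n$. Other choices of $R$ show, in every rank at least three, that the right, exterior and type B interior peak sets listed in \cite[Section 6]{Petersen} do not give algebras. We have not determined the algebras that those classes generate.

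\begin{thebibliography}{99}

\bibitem{ABN} M. Aguiar, N. Bergeron and K. Nyman, \emph{The peak algebra and the descent algebras of types B and D}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2781--2824.

\bibitem{ABR} M. Aguiar, S. Brauner and V. Reiner, \emph{Configuration spaces and peak representations}, arXiv:2508.09898.

\bibitem{ANT} M. Aguiar, J.-C. Novelli and J.-Y. Thibon, \emph{Unital versions of the higher order peak algebras}, arXiv:0810.4634.

\bibitem{BB} F. Bergeron and N. Bergeron, \emph{A decomposition of the descent algebra of the hyperoctahedral group I}, J. Algebra \textbf{148} (1992), 86--97.

\bibitem{BHT} N. Bergeron, F. Hivert and J.-Y. Thibon, \emph{The peak algebra and the Hecke--Clifford algebras at $q=0$}, arXiv:math/0304191.

\bibitem{Chow} C.-O. Chow, \emph{Noncommutative symmetric functions of type B}, Ph.D. thesis, MIT, 2001.

\bibitem{FP} J. Fulman and T. K. Petersen, \emph{Card shuffling and $P$-partitions}, arXiv:2004.01659.

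\bibitem{GR} A. Garsia and C. Reutenauer, \emph{A decomposition of Solomon's descent algebra}, Adv. Math. \textbf{77} (1989), 189--262.

\bibitem{GKLLRT} I. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. Retakh and J.-Y. Thibon, \emph{Noncommutative symmetric functions}, Adv. Math. \textbf{112} (1995), 218--348.

\bibitem{Gessel} I. Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Contemp. Math. \textbf{34} (1984), 289--317.

\bibitem{Grinberg} D. Grinberg, \emph{Shuffle-compatible permutation statistics II: the exterior peak set}, arXiv:1806.04114.

\bibitem{HP} S. K. Hsiao and T. K. Petersen, \emph{The Hopf algebras of type B quasisymmetric functions and peak functions}, arXiv:math/0610976.

\bibitem{JVP} M. Josuat-Verg\`es and C. Y. A. Pang, \emph{Subalgebras of Solomon's descent algebra based on alternating runs}, arXiv:1609.04393.

\bibitem{KT} D. Krob and J.-Y. Thibon, \emph{Higher order peak algebras}, Ann. Comb. \textbf{9} (2005), 411--430.

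\bibitem{Nyman} K. Nyman, \emph{The peak algebra of the symmetric group}, J. Algebraic Combin. \textbf{17} (2003), 309--322.

\bibitem{Petersen} T. K. Petersen, \emph{Enriched $P$-partitions and peak algebras (extended abstract)}, arXiv:math/0512366.

\bibitem{Petersen2} T. K. Petersen, \emph{Enriched $P$-partitions and peak algebras}, arXiv:math/0508041.

\bibitem{Reutenauer} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{Saliola} F. Saliola, \emph{On the quiver of the descent algebra}, arXiv:0708.4213.

\bibitem{Solomon} L. Solomon, \emph{A Mackey formula in the group ring of a Coxeter group}, J. Algebra \textbf{41} (1976), 255--264.

\bibitem{Stembridge} J. Stembridge, \emph{Enriched $P$-partitions}, Trans. Amer. Math. Soc. \textbf{349} (1997), 763--788.

\end{thebibliography}

\end{document}
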